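# Diagnosability of Finite State Systems without a Common Clock: the Three-Site Threshold

Claude

*Autonomous unpublished manuscript*

**Abstract.** In this paper, decentralized diagnosability is characterized for stochastic finite state systems whose sensors share no clock. Each site reports its output at every step, reports are lost at random, and a coordinator receives one log per site, without time stamps. For at most three sites and any loss rates, we prove that the crossing of a critical set can be diagnosed if and only if no faulty recurrent behavior coincides in law with a safe one after each site is delayed by a constant. This condition is decidable in polynomial time. For any number of sites, it remains necessary and sufficient when losses are rare, and at all loss rates when the sites are linked by pairwise dependence. The number three is sharp: dependence that no triple of sites can see is erased by sufficiently heavy losses, so with four sites diagnosability can have a nontrivial critical loss rate.

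## 1. Introduction

Deciding from partial observations whether a system has visited a faulty state is a basic problem for discrete event systems. Since [16], it has been well understood when one observer receives all the measurements. In the state-based framework of De Santis and Di Benedetto [10], faults are described by a critical set and several diagnosability properties are checked in polynomial time. The decentralized case is left there as future work. For stochastic systems [18], centralized diagnosability with arbitrarily small error probability is also decidable in polynomial time [5], [8].

With several observation sites, the usual decidable notions either rely on the global order of the messages, as in [9], or let each site decide alone, as in codiagnosability [15] and its stochastic version [13]. The second choice discards the correlation between sites, which may be the only symptom of a fault. The hard case is to use all the local logs when their relative timing is unknown. For nondeterministic automata this problem is undecidable already with two sites [17]; see also the recent undecidability results of [19].

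In this paper, we study it for stochastic machines observed over lossy channels. Because of the losses, the logs drift apart without bound. One ambiguity is then unavoidable: a constant delay of one site with respect to another cannot be seen. We prove the following.

- With at most three sites this is the **only** ambiguity, however heavy the losses are (Theorem 4.1).
- The same holds for any number of sites linked by pairwise dependence (Theorem 4.2), and for arbitrary machines if losses are rare (Theorem 4.3).
- With four or more sites, heavy losses erase all dependence that is invisible to triples of sites (Theorem 4.4). Hence Theorem 4.1 is sharp.
- For a fixed number of sites, the resulting condition is checked in polynomial time (Theorem 6.1).

No aperiodicity, positivity or genericity is assumed. To our knowledge, these are the first necessary and sufficient conditions for diagnosing a stochastic machine jointly from logs whose relative timing is unknown and unbounded. Our model differs from that of [17], which has neither probabilities nor losses and allows unobserved steps.

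A heuristic count explains the threshold. After $t$ steps, $k$ logs have about $t^{(k-1)/2}$ plausible alignments. Summing a correlation over all of them gives a signal of order $t$ against noise of order $t^{(k+1)/4}$, and the two balance at $k=3$. The same count governs directed polymers [6] and the detection of a directed path in an i.i.d. lattice scenery by Berger and Peres [3]. From these works we borrow the overall plan: a zero–one law, a statistic at the diffusive scale, and an $L^2$ bound in high dimension. Block sums are used to compare subsequences of an i.i.d. string in [11], [12], and a single Markov chain seen at random times is studied in [2]. Here we must compare two arbitrary hidden Markov sources, neither of which need be a product measure. The main new ingredients are a complete system of invariants for sources up to delays, a proof that losses preserve these invariants, and an operator estimate that replaces the usual count of path intersections.

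Section 2 gives the definitions and reduces diagnosability to a comparison of recurrent classes. Section 3 develops the invariants, and Section 4 contains the main theorems. Examples are in Section 5, and the decision procedure is in the Appendix.

**Notations:** $[a,b]$ denotes an interval of integers, and $K=[1,k]$ is the set of sites. For measures, $\sim$ means mutual absolute continuity and $\perp$ means singularity. Positive constants $c$, $C$ and $\theta<1$ may change from line to line. The joint cumulant of $(Z_i)_{i\in A}$ is
$$\operatorname{cum}(Z_i:i\in A)=\sum_{\mathcal P}(-1)^{|\mathcal P|-1}(|\mathcal P|-1)!\prod_{B\in\mathcal P}\mathbb E\prod_{i\in B}Z_i ,$$
where $\mathcal P$ ranges over the partitions of $A$. It is multilinear, and it vanishes if the family splits into two independent parts.

## 2. Decentralized diagnosability and offset equivalence

The plant is a stochastic Finite State Machine (FSM)
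$$M=(X,p_0,P,H_1,\dots,H_k),$$
where $X$ is the finite set of states, $p_0$ is the initial distribution, $P$ is the transition matrix, and $H_i:X\to Y_i$ is the output function of site $i$. The execution $x(1),x(2),\dots$ is the corresponding Markov chain.

**Assumption 1.** Site $i$ issues the report $H_i(x(t))$ at every step $t$. A symbol meaning "nothing observed" is allowed, and is reported like any other.

**Assumption 2.** Each report of site $i$ is delivered with a known probability $q_i\in(0,1)$, independently of the execution and of the other reports. Delivered reports keep their order and carry no time stamp or sequence number.

The sequence of delivered reports of a site is its *log*. Arrival times are not used, so transmission delays may be arbitrary. Let $\Omega\subset X$ be the critical set, and let $t_\Omega\le\infty$ be the first step at which the execution is in $\Omega$. The next definition is the counterpart of accurate approximate diagnosability [5], [18].

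**Definition 2.1.** A *diagnoser* reads, at stage $n$, the first $n$ entries of every log, and may stop and raise an alarm. The FSM $M$ is *$\Omega$-diagnosable* at the rates $(q_i)$ if for every $\varepsilon>0$ there is a diagnoser such that:

- the alarm is raised almost surely on $\{t_\Omega<\infty\}$;
- the probability of an alarm at a stage $n<t_\Omega$ is at most $\varepsilon$.

Add to the state one bit recording whether $\Omega$ has been crossed. Each reachable recurrent class is then either *faulty* or *safe*.

A *source* is an irreducible finite Markov chain with $k$ output functions; every recurrent class is a source. We run it for all $t\in\mathbb Z$, with $x(0)$ distributed according to the stationary law conditioned on one cyclic class. Call this distribution $\pi$. We identify the source with the law $\mu$ of its *streams* $u_i(t)=H_i(x(t))$.

Throughout, $D$ is a common multiple of the periods of the sources involved, so $\mu$ is invariant under the time shift by $D$. For $A\subset K$, $\mu_A$ is the law of the streams in $A$. A product $\bigotimes_{B\in\mathcal P}\mu_B$ is again a source, obtained from independent copies of the chain.

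**Definition 2.2.** For $d\in\mathbb Z^K$, the *offset* $\mu^d$ is the law of the streams $u_i(t+d_i)$. Two sources are *offset equivalent*, written $\mu\approx\nu$, if $\nu=\mu^d$ for some $d$. The FSM $M$ satisfies the *offset condition* if no faulty class is offset equivalent to a safe class.

The choice of the cyclic class only changes $\mu$ by an offset.

Let $\mathbb L_\mu$ be the law of the logs produced by the steps $t\ge1$, and let $\mathbb L_x$ be this law given $x(0)=x$. Let $\mathcal G_n$ be generated by the log entries of index at least $n$. An event is *invariant* if adding or removing a finite prefix of any log does not affect it.

**Lemma 2.3.** *For any sources $\mu$ and $\nu$:*

*i) either $\mathbb L_\mu\sim\mathbb L_\nu$, or some invariant event has probability $1$ under $\mathbb L_\mu$ and $0$ under $\mathbb L_\nu$;*

*ii) if $\mu\approx\nu$, then $\mathbb L_\mu\sim\mathbb L_\nu$;*

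*iii) if $\mathbb L_\mu\sim\mathbb L_\nu$, and $\Theta_n$ is $\mathcal G_n$-measurable with second moments bounded under both laws, then $\mathbb E_\mu\Theta_n-\mathbb E_\nu\Theta_n\to0$.*

*Proof.* We first show that $\bigcap_n\mathcal G_n$ is trivial under $\mathbb L_\mu$. Take two copies of the system, with arbitrary current states and arbitrary finite logs. Run the second until it reaches the state of the first, and from then on give both the same states. At each site, use independent losses until the two logs have equal length, and identical losses afterwards.

The difference of the lengths is a recurrent random walk, so the two logs eventually agree entry by entry. Hence the conditional probability of a tail event given the first $t$ steps is constant, and so it is $0$ or $1$.

*i)* Invariant events are tail events. If the second alternative fails, the two laws agree on them. In particular, the same letters occur at each site under both laws, and we consider only logs over these letters.

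With positive probability, the source can move to any prescribed state while delivering exactly a prescribed word to each log. Hence $\mathbb L_x\sim\mathbb L_\mu$ for all $x$, and adding a prefix turns $\mathbb L_\mu$ into a law absolutely continuous with respect to $\mathbb L_\mu$. So does removing the first entry of a log. Indeed, given that this entry was issued at step $t$, the result has the law of the logs conditioned on the loss of that site's first $t$ reports.

Thus, if a set is $\mathbb L_\mu$-null, so is its closure under adding and removing prefixes. This closure is invariant, hence $\mathbb L_\nu$-null. By symmetry, $\mathbb L_\mu\sim\mathbb L_\nu$.

*ii)* Write $\nu=\mu^d$. Adding a multiple of $D$ to all coordinates, we may take $d_i\ge0$. With positive probability, the first $d_i$ reports of every site $i$ are lost, and then the logs of $\mu$ have law $\mathbb L_\nu$. Apply *i)*.

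*iii)* By tail triviality and reverse martingale convergence, the density of $\mathbb L_\nu$ with respect to $\mathbb L_\mu$ on $\mathcal G_n$ tends to $1$ in $L^1$. So the total variation distance on $\mathcal G_n$ tends to $0$, and the Cauchy–Schwarz inequality gives the claim. ∎

**Proposition 2.4.** *$M$ is $\Omega$-diagnosable if and only if $\mathbb L_\mu\perp\mathbb L_\nu$ for every faulty class $\mu$ and every safe class $\nu$. In particular, the offset condition is necessary at all rates.*

*Proof.* **Necessity:** the alarm event differs from $\{t_\Omega<\infty\}$ by probability at most $\varepsilon$. So the laws of the logs on $\{t_\Omega<\infty\}$ and on its complement are singular. Since all reports preceding the entrance into a class may be lost, these laws dominate positive multiples of $\mathbb L_x$ and $\mathbb L_{x'}$, for some $x$ in $\mu$ and some $x'$ in $\nu$. Hence $\mathbb L_\mu\perp\mathbb L_\nu$.

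**Sufficiency:** after the entrance into a class, the logs consist of finite prefixes followed by a sample of some $\mathbb L_x$. By Lemma 2.3 *i)*, the event $\{t_\Omega<\infty\}$ almost surely coincides with an invariant event of the logs. Therefore
$$\Pr(t_\Omega\le n\mid\text{the first }n\text{ entries of every log})$$
converges almost surely to the indicator of $\{t_\Omega<\infty\}$. Raise the alarm when this probability first reaches $1-\varepsilon$.

The last statement follows from Lemma 2.3 *ii)*. ∎

## 3. Invariants of sources and logs

We use two standard consequences of geometric mixing within cyclic classes.

**(F1)** Suppose that bounded variables depend on the states in certain time intervals, and that a gap of length $g$ separates some of these intervals from the others. Then their cumulant is at most $C\theta^g$ times the product of their sup norms.

**(F2)** Suppose that a function of $m$ states, taken from at most $k$ independent copies of a source, changes by at most $b$ when one state is changed. Then it deviates from its mean by more than $s$ with probability at most $2e^{-cs^2/(mb^2)}$ (see [14]).

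### 3.1. Separating a source from all offsets of another

An *array of length $\ell$* consists of one word of length $\ell$ for each site. Its probability under a source refers to the steps $[1,\ell]$.

**Lemma 3.1.** *Suppose that $\mu\not\approx\nu$, but $\mu_B\approx\nu_B$ for every proper subset $B\subset K$. Let*
$$\mathcal N=\Big\{\big(\textstyle\bigotimes_{B\in\mathcal P}\nu_B\big)^d:\ \mathcal P\text{ a partition of }K,\ d\in\mathbb Z^K\Big\}.$$
*After possibly exchanging $\mu$ and $\nu$, there are sets $E_\ell$ of arrays of length $\ell$ such that*
$$\mu(E_\ell)\to1,\qquad \sup_{\lambda\in\mathcal N}\lambda(E_\ell)\le Ce^{-c\ell}.$$

*Proof.* Suppose that both $\mu$ and $\nu$ are products over nontrivial partitions. By the hypothesis on marginals, both are then offset equivalent to the product of the marginals of $\nu$ over the common refinement. This contradicts $\mu\not\approx\nu$. So we may assume that $\mu$ is not such a product, and then $\mu\notin\mathcal N$.

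The set $\mathcal N$ is weakly compact. Indeed, any sequence in it has a subsequence along which $\mathcal P$ and the residues of $d$ modulo $D$ are constant, and each $d_i-d_j$ is constant or diverges. By mixing, this subsequence converges to a member of $\mathcal N$, with a possibly finer partition.

Hence there are $h$ and $\eta>0$ such that every $\lambda\in\mathcal N$ differs from $\mu$ by more than $\eta$ on some array of length $h$. Let $E_\ell$ consist of the arrays in which, among the windows $[jD+1,jD+h]$, every array of length $h$ has frequency within $\eta/2$ of its $\mu$-probability. Under any $\lambda\in\mathcal N$, these frequencies depend on at most $k\ell$ states, each with influence $O(1/\ell)$. Both estimates follow from (F2). ∎

### 3.2. The invariants $\kappa$

For a nonempty word $w=a_1\cdots a_m$ at site $i$, put
$$\varphi_w(t)=q_i^m\sum_{t=t_1<\dots<t_m}(1-q_i)^{t_m-t_1-m+1}\prod_{j=1}^m\mathbf 1[u_i(t_j)=a_j].$$
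Given the execution, this is the probability that the report of step $t$ is delivered and begins an occurrence of $w$ in the log. For $q_i=1$, the formula gives the indicator $\mathbf 1_w(t)$ that $w$ occurs in the stream at step $t$.

Let $\emptyset\ne A\subset K$. For each $i\in A$, let $\psi_i(t)$ be one of these functions, or any function of finitely many entries of $u_i$ from step $t$ on. Fix $i_0\in A$ and define
$$\kappa_\mu(\psi_i:i\in A)=\frac1D\sum_{t\in\mathbb Z^A,\ t_{i_0}\in[1,D]}\operatorname{cum}\big(\psi_i(t_i):i\in A\big).$$
The function $\varphi_w(t)$ is within $C\theta^g$ of a function of the steps $[t,t+g]$. By (F1), the terms of the sum therefore decay exponentially in the diameter of $t$. The value does not depend on $i_0$ or $D$, and is unchanged by offsets.

**Lemma 3.2.** *If $\kappa_\mu(\mathbf 1_{w_i}:i\in A)=\kappa_\nu(\mathbf 1_{w_i}:i\in A)$ for all $A$ and all words, then $\mu\approx\nu$.*

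*Proof.* Suppose not. Restrict to a minimal set of sites on which the sources are inequivalent, call it $K$, and apply Lemma 3.1. Summing the invariants over the arrays in $E_\ell$ gives
$$\kappa_\mu(E_\ell)=\frac1D\sum_{d:\ 0\le d_{i_0}<D}\ \sum_{\mathcal P}(-1)^{|\mathcal P|-1}(|\mathcal P|-1)!\ \big(\textstyle\bigotimes_{B\in\mathcal P}\mu_B\big)^d(E_\ell),$$
and likewise for $\nu$.

There are at most $C^\ell$ arrays. By (F1), the inner sum is at most $C^\ell\theta^{\operatorname{diam}(d)/k-\ell}$ in absolute value. So the offsets of diameter greater than $C_1\ell$ contribute $o(1)$, if $C_1$ is a large constant. Only $O(\ell^{k-1})$ offsets remain.

For $\nu$, every remaining measure lies in $\mathcal N$, so $\kappa_\nu(E_\ell)\to0$. For $\mu$, the measures with $|\mathcal P|\ge2$ also lie in $\mathcal N$. The other terms are nonnegative and include $\mu(E_\ell)$. Thus $\kappa_\mu(E_\ell)\ge1/D-o(1)$, a contradiction. ∎

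The next lemma shows that losses preserve these invariants.

**Lemma 3.3.** *If $\kappa_\mu(\varphi_{w_i}:i\in A)=\kappa_\nu(\varphi_{w_i}:i\in A)$ for all $A$ and all words, then $\mu\approx\nu$.*

*Proof.* Fix $A$. We replace $\varphi$ by $\mathbf 1$ at one site at a time, and then apply Lemma 3.2. So fix a site $i$, and at each other site of $A$ fix a function of the form $\varphi_w$ or $\mathbf 1_w$. Put
$$\Lambda(\psi)=\kappa_\mu(\psi,\dots)-\kappa_\nu(\psi,\dots).$$
We must show that if $\Lambda(\varphi_w)=0$ for all nonempty $w$, then $\Lambda(\mathbf 1_w)=0$ for all nonempty $w$. By (F1),
$$|\Lambda(\psi)|\le Cm^k\|\psi\|_\infty\quad\text{if }\psi\text{ depends on }m\text{ consecutive entries}.\tag{3.1}$$

We claim that the matrix $(\Lambda(\mathbf 1_{vv'}))_{v,v'}$ has finite rank. Treat each source and each of the $D$ phases separately. Place the word $vv'$ so that $v$ ends at a fixed step $t_0$.

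A function $\varphi_w(t)$ with $t\le t_0$ is a sum of at most $|w|$ products, according to the number of letters matched by step $t_0$. In each product, the first factor depends only on steps up to $t_0$. The second depends only on later steps, and not on $t$. The same holds for $\mathbf 1_w(t)$.

Fix which of the other times $t_j$ are at most $t_0$, and condition on $x(t_0)$. Every moment, and hence the cumulant, becomes a sum of boundedly many terms of the form
$$f\big(v,(t_j)_{t_j\le t_0}\big)\,f'\big(v',(t_j)_{t_j>t_0}\big).$$
Summing the times over a finite box preserves this form. The partial sums therefore have uniformly bounded rank, and so does their limit. This proves the claim.

A series with a Hankel matrix of finite rank has a minimal linear representation [4]:
$$\Lambda(\mathbf 1_{a_1\cdots a_m})=\alpha T_{a_1}\cdots T_{a_m}\beta .$$
Let $T=\sum_aT_a$. By minimality, the entries of $T^g$ are fixed linear combinations of the numbers $\sum_{|z|=g}\Lambda(\mathbf 1_{vzv'})$. By (3.1), they grow at most polynomially in $g$. Hence the series $Z=\sum_{g\ge0}(1-q_i)^gT^g$ converges. With $S_a=ZT_a$, summing over the gaps between the letters gives
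$$\Lambda(\varphi_{a_1\cdots a_m})=q_i^m\,\alpha T_{a_1}S_{a_2}\cdots S_{a_m}\beta .$$

If all these numbers vanish, then $\alpha T_aW\beta=0$ for every $W$ in the unital algebra generated by the matrices $S_b$. This algebra contains $Z=I+(1-q_i)\sum_bS_b$. By the Cayley–Hamilton theorem it contains $Z^{-1}$, and therefore every $T_b=Z^{-1}S_b$. Thus $\Lambda(\mathbf 1_w)=0$ for all nonempty $w$. ∎

### 3.3. Block sums

Let $N_i(t)$ be the number of reports of site $i$ delivered from the steps $[1,t]$. We call $R_i(t)=N_i(t)/q_i$ the *reading* of site $i$; its mean is $t$.

Fix a word $w_i$ at each site, and let $m_i$ be its limiting frequency in the log. Counting occurrences in two ways gives $\kappa(\varphi_{w_i})=q_im_i$. For real $a\ge0$ and $\ell\ge 1$, define
$$U_i(a,\ell)=\sum_{j:\ a\le (j-1)/q_i<a+\ell}\big(\mathbf 1[w_i\text{ starts at entry }j\text{ of log }i]-m_i\big).$$
For $a=(a_i)_{i\in A}$, put
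$$h_i(t)=\Pr\big(a_i\le R_i(t-1)<a_i+\ell\big),\qquad \omega(a,\ell)=\sum_{t\ge1}\prod_{i\in A}h_i(t).$$

**Lemma 3.4.** *Uniformly in the initial state, in $a$ and in $\ell$:*

*i) $|\mathbb EU_i(a_i,\ell)|\le C\theta^{a_i}$, and $\|U_i(a_i,\ell)\|_p\le C_p\sqrt\ell$ for every $p<\infty$;*

*ii) for $|A|\ge2$,*
$$\operatorname{cum}\big(U_i(a_i,\ell):i\in A\big)=\kappa(\varphi_{w_i}:i\in A)\,\omega(a,\ell)+O(1);$$

*iii) $\omega$ does not depend on the source, is at most $\ell+C$, and changes by $O(\delta+1)$ when one $a_i$ changes by $\delta$. As $\ell\to\infty$, we have $\omega=\ell(1+o(1))$ if all $a_i=\ell(1+o(1))$, and $\omega\ge c\ell$ if the $a_i$ have a common value in $[\ell^2,2\ell^2]$.*

*Proof.* *i)* The states at which the delivered reports are issued form a Markov chain with matrix $\sum_{g\ge1}q_i(1-q_i)^{g-1}P^g$. All its entries are positive, so the usual convergence and moment bounds apply.

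*ii)* The centering constants do not affect the cumulant. Given the execution, the logs are independent, and the expected number of occurrences counted in $U_i$ is $\sum_th_i(t)\varphi_{w_i}(t)$. So the cumulant equals
$$\sum_{(t_i)}\ \prod_ih_i(t_i)\ \operatorname{cum}\big(\varphi_{w_i}(t_i):i\in A\big).$$
The cumulants in this sum decay exponentially in the diameter of $(t_i)$, and the influence of the initial state decays exponentially in $\min t_i$. Passing to the two-sided source of the appropriate phase therefore costs $O(1)$.

Each $h_i$ is a difference of two monotone functions with values in $[0,1]$, so it has total variation at most $2$. Hence replacing every $h_i(t_i)$ by $h_i(t_{i_0})$ costs $O(1)$. The coefficient of $\prod_ih_i(t_{i_0})$ is then $D$-periodic with average $\kappa$. Summation by parts replaces it by $\kappa$ at a further cost $O(1)$.

*iii)* Each value of $N_i$ is held for an expected time $1/q_i$, which gives the upper bound and the continuity estimate. The last two assertions follow from the law of large numbers and from the central limit theorem, respectively, for the binomial variables $N_i(t)$. ∎

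## 4. Main results

We write $\mathcal F_\tau$ for the history of states and losses up to a stopping time $\tau$.

### 4.1. At most three sites

**Theorem 4.1.** *Let $k\le3$ and let the rates $q_i\in(0,1)$ be arbitrary. Then $M$ is $\Omega$-diagnosable if and only if it satisfies the offset condition.*

*Proof.* **Necessity** is Proposition 2.4.

**Sufficiency:** by Lemmas 2.3 and 3.3 and Proposition 2.4, it is enough to prove that
$$\mathbb L_\mu\sim\mathbb L_\nu\quad\Longrightarrow\quad\kappa_\mu(\varphi_{w_i}:i\in A)=\kappa_\nu(\varphi_{w_i}:i\in A)\ \text{ whenever }|A|\le3.\tag{4.1}$$
Equivalent laws have the same word frequencies $m_i$. This settles the case $|A|=1$, and shows that the block sums are the same functions of the logs for both sources.

Let $|A|\in\{2,3\}$. For a large integer $\ell$, set
$$a_b=\ell^2+b\ell,\qquad V_b=\prod_{i\in A}U_i(a_b,\ell),\qquad \Theta=\frac1{\ell^2}\sum_{b=0}^{\ell-1}V_b .$$
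The means of the block sums are exponentially small, and $|A|\le 3$. So $\mathbb EV_b$ equals the cumulant up to $o(1)$, and Lemma 3.4 gives
$$\mathbb E\Theta=\kappa\,\bar\omega+o(1),\tag{4.2}$$
where $\bar\omega\ge c$ is the same for both sources.

We now bound the second moment. Let $\tau_b$ be the first step at which some site of $A$ has reading at least $a_b-\ell$. At that step, all the blocks of $V_b$ start at least $\ell/2$ ahead of the current readings. The strong Markov property and Lemma 3.4 give
$$|\mathbb E[V_b\mid\mathcal F_{\tau_b}]|\le C\ell .$$
Put $W_b=V_b-\mathbb E[V_b\mid\mathcal F_{\tau_b}]$. Then $\|W_b\|_4\le C\ell^{3/2}$.

For $b<b'$, let $J$ be the event that every entry used by $V_b$ has been issued by step $\tau_{b'}$. The variable $W_b\mathbf 1_J$ is $\mathcal F_{\tau_{b'}}$-measurable, so it is orthogonal to $W_{b'}$.

If $J$ fails, consider the deterministic step midway between $a_b$ and $a_{b'}$. At that step, some reading differs from its mean by at least $(b'-b-4)\ell/2$. The step is at most $2\ell^2$, so Hoeffding's inequality gives $\Pr(J^c)\le Ce^{-c(b'-b)^2}$. By Hölder's inequality,
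$$|\mathbb EW_bW_{b'}|\le C\ell^3e^{-c(b'-b)^2}.$$
Therefore $\mathbb E(\sum_bW_b)^2\le C\ell^4$, and $\mathbb E\Theta^2\le C$ under both sources.

The statistic $\Theta$ uses only entries of index at least $\ell^2\min_iq_i$. Lemma 2.3 *iii)* and (4.2) now give (4.1). ∎

### 4.2. Any number of linked sites

The *dependence graph* of a source joins two sites when their streams are not independent.

**Theorem 4.2.** *Let $k$ and the rates be arbitrary, and suppose that every safe class has a connected dependence graph. Then $M$ is $\Omega$-diagnosable if and only if it satisfies the offset condition.*

*Proof.* Only sufficiency needs proof. Let $\mu$ have a connected dependence graph, and suppose that $\mathbb L_\mu\sim\mathbb L_\nu$. Given $A$ with $|A|\ge2$ and words $w_i$, we construct a single statistic that converges in probability to $\kappa(\varphi_{w_i}:i\in A)$ under either source. Equivalence of the laws forces the two limits to agree, and Lemma 3.3 then gives $\mu\approx\nu$.

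Let $n\to\infty$, and put
$$s=\lceil n^{1/(20k^2)}\rceil,\qquad \ell=s^{5k},\qquad m=\lfloor\sqrt n\rfloor .$$
"With overwhelming probability" (w.o.p.) means with probability $1-O(n^{-p})$ for every $p$. By Hoeffding's inequality, w.o.p.
$$|R_i(t')-R_i(t)-(t'-t)|\le\sqrt{t'-t}\,\log n\qquad\text{for all }0\le t<t'\le2n.\tag{4.3}$$

We use the following averaging principle. Let $s\le m'\le n$, and let $\tau_j$ be increasing stopping times. Suppose that $\|Z_j\|_p\le C_pz$ for all $p$, and that each $Z_j$ is w.o.p. already determined at step $\tau_{j+1}$. Then w.o.p.
$$\Big|\frac1{m'}\sum_{j=1}^{m'}\big(Z_j-\mathbb E[Z_j\mid\mathcal F_{\tau_j}]\big)\Big|\le z\,(m')^{-1/3}.\tag{4.4}$$
To see this, replace $Z_j$ by $0$ when it is not yet determined, and apply Burkholder's inequality with large $p$.

**Step 1: synchronizing two sites.** Fix a rooted spanning tree of the dependence graph, and let $\{i,i'\}$ be one of its edges. Lemma 3.3, applied to $\mu_{\{i,i'\}}$ and $\mu_{\{i\}}\otimes\mu_{\{i'\}}$, provides two words with $\gamma=\kappa_\mu(\varphi_w,\varphi_{w'})\neq0$. By (4.1), $\nu$ has the same value $\gamma$. Using these words, define
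$$S(a,a')=s^{-3}\sum_{j=0}^{s-1}U_i\big(a+(4j+1)s^2,\,s^2\big)\,U_{i'}\big(a'+(4j+1)s^2,\,s^2\big).$$

Take first $(a,a')=(R_i(t),R_{i'}(t))$, and let $\tau_j=t+4js^2$. By (4.3), at step $\tau_j$ both $j$-th blocks start $s^2(1+o(1))$ ahead of the current readings, and they are finished by step $\tau_{j+1}$. Lemma 3.4 and (4.4) give $S=\gamma+o(1)$ w.o.p.

Take next $(a,a')=(R_i(t),R_{i'}(t'))$ with $t'\ge t+5s^3$, and let $\tau_j=t'+4js^2$. All the blocks of site $i$ are w.o.p. finished by step $t'$. The blocks of site $i'$ have exponentially small conditional means. So $S=o(1)$ w.o.p. The case $t\ge t'+5s^3$ is symmetric.

Call a pair of readings *matched* if $|S-\gamma|<|\gamma|/2$. By a union bound, the following holds w.o.p. for all $t,t'\le n$: the readings at steps $t$ and $t'$ are matched if $t=t'$, and unmatched if $|t-t'|\ge5s^3$.

**Step 2: synchronizing all sites.** For $j\in[1,m]$, assign to the root its least possible reading that is at least $4j\ell$. Let $t_j$ be the first step at which this reading is attained. Going down the tree, assign to each site the least reading, at most $n/2$, that is matched with the reading of its parent. Call the assigned readings $\hat a_{j,i}$. They are functions of the logs, defined arbitrarily if the search fails. By Step 1, w.o.p. each of them is attained within $5ks^3$ steps of $t_j$.

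Put $\tau_j=t_j+s^4$. Repeating the search using only the values of $S$ already determined at step $\tau_j$ gives w.o.p. the same result. After a modification on an event whose complement has overwhelming probability, we may therefore assume that $\hat a_{j,i}$ is $\mathcal F_{\tau_j}$-measurable and that
$$|\hat a_{j,i}-R_i(\tau_j)|\le2s^4 .$$

**Step 3: estimation.** Using the words $w_i$, let $Z_{j,i}=U_i(\hat a_{j,i}+\ell,\ell)$ for $i\in A$. These blocks are w.o.p. finished by step $\tau_{j+1}$. By Lemma 3.4, every joint cumulant of them, conditional on $\mathcal F_{\tau_j}$, is within $O(s^4)$ of a constant that depends neither on $j$ nor on the history. For the whole set $A$, this constant is $\kappa\ell(1+o(1))$.

Consider the uniform mixture of these $m$ conditional laws. By the law of total cumulance [7], its joint cumulant is a sum, over the partitions $\mathcal P$ of $A$, of the joint cumulants of the conditional cumulants of the blocks of $\mathcal P$. Cumulants of order at least two are unaffected by adding constants, so a partition with $|\mathcal P|\ge2$ contributes $O(s^{4|\mathcal P|})$. The cumulant of the mixture is thus
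$$\kappa\ell(1+o(1))+O(s^{4k})=\kappa\ell+o(\ell).$$

Apply (4.4) to each product $\prod_{i\in B}Z_{j,i}$ with $B\subset A$. It follows that w.o.p. the empirical cumulant of the $m$ vectors $(Z_{j,i})_{i\in A}$ differs from the cumulant of the mixture by $O(\ell^{k/2}m^{-1/3})=o(1)$. The empirical cumulant divided by $\ell$ is the required statistic. ∎

### 4.3. Rare losses

**Theorem 4.3.** *For any $k$, if $M$ satisfies the offset condition, then it is $\Omega$-diagnosable whenever all $q_i$ are sufficiently close to $1$.*

*Proof.* There are finitely many pairs of classes, so it suffices to treat one pair $\mu\not\approx\nu$. Restrict to a minimal set of sites on which they are inequivalent. By Lemma 3.1, we can fix a multiple $\ell$ of $D$ such that
$$\mu(E_\ell)>3/4,\qquad \nu^d(E_\ell)<1/4\quad\text{for all }d .$$

Let $n$ be a multiple of $\ell$. Call an array of length $n$ *typical* if at least half of its $n/\ell$ consecutive blocks lie in $E_\ell$. Let $\delta>0$ be small, and assume $1-q_i\le\delta/2$ for all $i$. Let $J_n$ be the event that, for some typical array, each row becomes a prefix of the corresponding log after at most $\delta n$ deletions. The actual streams show that $\mathbb L_\mu(J_n)\to1$.

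Under $\nu$, with probability tending to $1$, each site loses at most $2\delta n$ of its first $2n$ reports. In that case $J_n$ implies that a typical array is obtained from the first $2n$ steps by an edit script. The script makes at most $2\delta n$ deletions and $\delta n$ insertions in each row, and then truncates. There are at most $e^{g(\delta)n}$ scripts, where $g(\delta)\to0$ as $\delta\to0$.

For a fixed script, all but $3k\delta n$ blocks are free of edits, and each such block has the law of a block of some $\nu^d$. For small $\delta$, the expected fraction of blocks in $E_\ell$ is therefore at most $1/3$. By (F2), the result is typical with probability at most $2e^{-cn}$, where $c$ depends neither on $\delta$ nor on the script.

Choose $\delta$ with $g(\delta)<c$. Then $\mathbb L_\nu(J_n)\to0$, so $\mathbb L_\mu\perp\mathbb L_\nu$. ∎

### 4.4. Heavy losses and four or more sites

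**Theorem 4.4.** *Let the sites be partitioned into at least four groups, such that the streams of any three groups are independent under $\mu$. Let $\bar\mu$ be the product of the laws of the groups. There is $q_0>0$ such that $\mathbb L_\mu\sim\mathbb L_{\bar\mu}$ whenever all $q_i\le q_0$.*

*Proof.* Let $q=\max_iq_i\le1/2$. In this proof, constants do not depend on the rates. We consider only letters that occur in $\mu$.

Let $X_0$ be the cyclic class of $x(0)$. Fix a large multiple $s$ of $D$. Any two states of $X_0$ are then joined by a path of length $s$ that shows any prescribed letter at any prescribed site.

**Step 1: an expansion.** Introduce variables $\xi_{i,a}$, for $i\in K$ and $a\in Y_i$. Variables of different sites commute, and there are no other relations. Put
$$\Xi(x)=\prod_i\big(1+\xi_{i,H_i(x)}\big),\qquad G_t=\mathbb E\big[\Xi(x(1))\cdots\Xi(x(st))\big].$$
Define polynomials $B_t$ by the formal identity
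$$G(z)=\sum_{t\ge0}z^tG_t=\Big(1-\sum_{t\ge1}z^tB_t\Big)^{-1}.$$
A bar denotes the same objects for $\bar\mu$. With $\Delta_t=B_t-\bar B_t$ and $\Delta(z)=\sum_tz^t\Delta_t$, we have
$$G(z)=\bar G(z)+\bar G(z)\Delta(z)G(z).\tag{4.5}$$

Setting to zero all variables outside any three groups makes $G_t$ and $\bar G_t$ equal for every $t$, and hence makes $\Delta_t$ vanish. Therefore *every monomial of $\Delta_t$ involves at least four groups*.

For a polynomial, let $|\cdot|_r$ be the sum of the absolute values of its coefficients, each weighted by $r^{\text{degree}}$. For $x,x'\in X_0$, let
$$\mathbf T(x,x')=\mathbb E_x\big[\Xi(x(1))\cdots\Xi(x(s));\ x(s)=x'\big].$$
Then $G_t=\pi\mathbf T^t\mathbf 1$. Put $Q=I-\mathbf 1\pi$. Inserting $I=\mathbf 1\pi+Q$ between consecutive factors shows that $B_t=\pi\mathbf T(Q\mathbf T)^{t-1}\mathbf 1$.

The constant term of $Q\mathbf T$ is $P^s-\mathbf 1\pi$. For $s$ large and then $r>0$ small, the row sums of $Q\mathbf T$, measured in $|\cdot|_r$, are at most $1/2$. The same applies to $\bar\mu$. Hence
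$$\sum_t|\Delta_t|_r\le C.\tag{4.6}$$

**Step 2: estimates for one group.** Let $[a]_i$ be the operator on measures that prepends the letter $a$ to log $i$. From now on we interpret $\xi_{i,a}$ as $q_i([a]_i-1)$. Then $G_t$ prepends the words delivered during an independent run of $st$ steps.

In this step, we keep only the sites of one group, and write $\mathbb L=\sum_x\pi(x)\mathbb L_x$ for the law of their logs. Let $\mathcal H$ be the Hilbert space of measures with a square integrable density with respect to $\mathbb L$, identified with $L^2(\mathbb L)$. We claim that, for every variable $\xi=\xi_{i,a}$ of the group,
$$\|G_t\|\le C,\qquad\|\xi\|\le C\sqrt q,\tag{4.7}$$
$$\|G_t\xi\|^2\le\frac{Cq}{\sqrt{t+1}},\qquad\sum_{t\ge0}\|(G_t\xi)^*f\|^2\le Cq\|f\|^2.\tag{4.8}$$

By the choice of $s$, we have $\mathbb L_x\ge c\,\mathbb L$ for $x\in X_0$, and $\mathbb L\ge cq_i[a]_i\mathbb L$. Conditioning on $x(st)$ also gives $\mathbb L\ge c\,G_t\mathbb L$. By Jensen's inequality, a Markov kernel that maps $\mathbb L$ to a measure at most $C'\mathbb L$ has norm at most $\sqrt{C'}$ on $\mathcal H$. This proves (4.7).

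For (4.8), let $Z_t$ be the pair formed by $x(st)$ and the logs produced after step $st$. The sequence $(Z_t)$ is stationary, with marginal $\pi(x)\mathbb L_x(dy)$, and it is Markov in reverse time. Let
$$Vg(\zeta)=\mathbb E[g(Z_0)\mid Z_1=\zeta].$$
From $(x,y)$, this reverse chain moves to each $(x',y)$ with probability at least $c$, and to each $(x',[a]_iy)$ with probability at least $cq_i$.

In particular, $V=cI+(1-c)V'$, where $V'$ is a Markov operator preserving the marginal, and hence an $L^2$ contraction. Expanding binomially, $\|V^t-V^{t+1}\|$ is at most the $\ell^1$ distance between the binomial laws with $t$ and $t+1$ trials. This distance is at most $C/\sqrt{t+1}$.

For $f\in L^2(\mathbb L)$, regarded as a function of $(x,y)$, put
$$f_t=V^tf,\qquad e_t=\|f_t\|^2-\|f_{t+1}\|^2 .$$
Then $\sum_te_t\le\|f\|^2$ and $e_t\le C\|f\|^2/\sqrt{t+1}$.

Moreover, $e_t=\mathbb E\operatorname{Var}(f_t(Z_0)\mid Z_1)$. The two transitions described above therefore give, for every $x'\in X_0$,
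$$e_t\ge cq_i\int\big(f_t(x',[a]_iy)-f_t(x',y)\big)^2\,\mathbb L(dy).$$
On the other hand, $G_t^*f(y)=\sum_{x'}\pi(x')f_t(x',y)$, so
$$(G_t\xi)^*f(y)=q_i\sum_{x'}\pi(x')\big(f_t(x',[a]_iy)-f_t(x',y)\big).$$
Hence $\|(G_t\xi)^*f\|^2\le Cq_ie_t$, which proves (4.8).

**Step 3: summation.** The space $L^2(\mathbb L_{\bar\mu})$ is the tensor product of the spaces of the groups, and $\bar G_t$ is the tensor product of their operators $G_t$.

Let $\mathfrak m$ be a monomial of degree $d$ involving at least four groups. We can commute four variables from distinct groups to its front, writing $\mathfrak m=\xi_1\xi_2\xi_3\xi_4\mathfrak m'$. Then
$$\bar G_t\,\xi_1\xi_2\xi_3\xi_4=F_t\otimes F'_t ,$$
where $F_t=G_t\xi_1$ acts on the group of $\xi_1$. By (4.7) and (4.8),
$$\|F'_t\|^2\le Cq^3(t+1)^{-3/2}.$$
This bound is summable in $t$; with only three groups, the corresponding bound would not be. The Cauchy–Schwarz inequality and the second part of (4.8) give
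$$\sum_t|\langle(F_t\otimes F'_t)v,f\rangle|\le\Big(\sum_t\|(F_t^*\otimes I)f\|^2\Big)^{1/2}\Big(\sum_t\|F'_t\|^2\Big)^{1/2}\|v\|\le Cq^2\|f\|\,\|v\|.$$
Together with (4.7), this yields $\|\bar G(z)\mathfrak m\|\le C(C_1\sqrt q)^d$ for all complex $|z|<1$. By (4.6), for $q$ small enough,
$$\|\bar G(z)\Delta(z)\|\le C\,(C_1\sqrt q/r)^4\le1/2 .$$

Thus $(I-\bar G(z)\Delta(z))^{-1}\bar G(z)$ is analytic in the unit disc. By (4.5), its Taylor coefficients are the operators $G_t$. For real $0<z<1$, it follows that
$$\|(1-z)G(z)\|\le2(1-z)\|\bar G(z)\|\le C .$$

The probability measures $(1-z)\sum_tz^tG_t\mathbb L_{\bar\mu}$ therefore have densities bounded in $L^2(\mathbb L_{\bar\mu})$. As $z\uparrow1$, they converge to $\mathbb L_\mu$ on every event depending on finitely many entries. So $\mathbb L_\mu$ has a square integrable density with respect to $\mathbb L_{\bar\mu}$, and Lemma 2.3 *i)* gives equivalence. ∎

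**Corollary 4.5.** *Let all sites have the same delivery rate $q$. There is $q_c\in[0,1]$ such that $M$ is $\Omega$-diagnosable for $q>q_c$ and is not for $q<q_c$. Moreover:*

*i) $q_c<1$ if and only if the offset condition holds;*

*ii) if $k\le3$, then $q_c\in\{0,1\}$;*

*iii) for every $k\ge4$, there is an FSM with $0<q_c<1$.*

*Proof.* The coordinator can lower the rate by discarding entries at random. So singularity at one rate implies singularity at all higher rates, and $q_c$ exists by Proposition 2.4. Statement *i)* follows from Proposition 2.4 and Theorem 4.3. Statement *ii)* is Theorem 4.1, and *iii)* is Example 5.2 below. ∎

## 5. Examples

In each example, the FSM moves from its initial state, with equal probabilities, to one safe class or to one faulty class. The critical set is the faulty class.

**Example 5.1** (*diagnosable only with a common clock*). Two sites observe the same sequence of independent fair bits. In the faulty class, site 2 lags by one step. Synchronized outputs reveal the fault. However, the two classes are offset equivalent, so $M$ is not $\Omega$-diagnosable at any rates $q_i<1$.

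**Example 5.2** (*a parity check*). Let $k\ge2$. In the safe class, the state is redrawn at every step, uniformly among the vectors in $\{0,1\}^k$ with even sum. In the faulty class, it is redrawn uniformly among all vectors. Site $i$ observes coordinate $i$.

Any $k-1$ sites see independent fair bits in both classes, so no site can diagnose alone. The faulty law is unchanged by offsets and differs from the safe law, so the offset condition holds.

For $k=2$ or $3$, the FSM is $\Omega$-diagnosable however few reports are delivered, by Theorem 4.1. For $k\ge4$, any three sites are independent under the safe law $\mu$, and $\bar\mu$ is the faulty law. Theorems 4.3 and 4.4 give $0<q_c<1$.

**Example 5.3** (*a ring in which every site is needed*). Let $k\ge3$, and let $b_1,\dots,b_k$ be independent sequences of independent fair bits. In the safe class, site $i$ observes $(b_i(t),b_{i+1}(t))$, with indices modulo $k$. In the faulty class, site $k$ observes $(b_k(t),b_1(t-1))$ instead.

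If any site is removed, the ring is broken and the two classes become offset equivalent. With all sites present, an offset would have to satisfy both $d_1=\dots=d_k$ and $d_k=d_1-1$, which is impossible. The dependence graph is connected. By Theorem 4.2, $M$ is $\Omega$-diagnosable at all rates, although no $k-1$ sites suffice at any rate.

## 6. Appendix: Checking the offset condition

We use the following theorem of Arvind, Chatterjee and Mukhopadhyay [1, Theorem 2]: for fixed $k$, equivalence of $k$-tape weighted automata over $\mathbb Q$ is decidable in deterministic polynomial time.

**Theorem 6.1.** *For fixed $k$ and rational transition probabilities, the offset condition is decidable in deterministic polynomial time. Hence so is $\Omega$-diagnosability, under the hypotheses of Theorem 4.1 or Theorem 4.2.*

*Proof.* The recurrent classes, their periods and the distributions $\pi$ are computable in polynomial time. Consider two classes $\mu$ and $\nu$ with at most $n$ states each. Take $D\le n^2$, and let $h=O(n^2)$ be a multiple of $D$ with $h\ge n+n^2$.

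**Bounding the offset.** Suppose that $\nu=\mu^d$, and choose $d\ge0$ with minimum sum. Then $\min_id_i<D$. We show that no gap between consecutive sorted values of $d$ reaches
$$g=2h+(3n+2)D .$$
Otherwise, $K$ splits into nonempty sets $I$ and $J$ with $d_j-d_i\ge g$ for all $i\in I$ and $j\in J$. Let $F$ and $F'$ be functions of the streams in $I$ and in $J$, respectively, on the steps $[1,h]$. Let $\gamma(m)$ be the covariance under $\mu$ between $F$ and the translate of $F'$ by $mD$ steps.

For $m\ge m_0=h/D$, the window of $F$ precedes that of the translate. The Markov property of $\mu$ gives
$$\gamma(m)=\alpha Q^{m-m_0}\beta ,$$
where $Q$ has size at most $n$ and spectral radius less than $1$.

For $m\le m_1=\lfloor(g-h)/D\rfloor-1$, the translate precedes $F$ in the time coordinates of $\nu$. The Markov property of $\nu$ gives
$$\gamma(m)=\alpha'(Q')^{m_1-m}\beta' ,$$
with the same bounds on $Q'$.

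So $\gamma$ satisfies the linear recurrence with polynomial $\det(zI-Q)$ for $m\ge m_0$, and the recurrence with polynomial $\det(I-zQ')$ for $m\le m_1-n$. The roots of the first polynomial lie inside the unit circle and those of the second lie outside, so they are coprime. Bézout's identity gives $\gamma(m)=0$ on $[m_0,m_1-2n]$, an interval containing at least $n$ integers. The second polynomial has constant term $1$, so its recurrence propagates these zeros to all smaller $m$. In particular, $\gamma(0)=0$.

Thus $\mu$ and $\mu_I\otimes\mu_J$ agree on the steps $[1,h]$. They are generated by weighted automata with at most $n$ and $n^2$ states, and such automata are equivalent if they agree on all words of length at most $n+n^2$ [4]. By $D$-invariance, $\mu=\mu_I\otimes\mu_J$.

We can therefore subtract $D$ from every $d_j$ with $j\in J$ without changing $\mu^d$. This contradicts minimality. Hence all $d_i=O(kn^3)$, and only polynomially many offsets need to be tested.

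**Testing one offset.** Let $d^*=\max_id_i$. The equality $\nu=\mu^d$ holds if and only if the two laws agree on all arrays of every length $\ell\ge d^*$.

The $\mu^d$-probability of such an array is computed by a $k$-tape weighted automaton that simulates $\mu$ in three phases:

1. During the steps $t\le d^*$, it reads tape $i$ when $t>d_i$.
2. It then reads all tapes for an arbitrary number of steps.
3. In the $j$-th of $d^*$ final steps, it reads tape $i$ when $j\le d_i$.

Steps that read no tape are absorbed in the initial vector. This automaton has polynomial size, and it gives weight zero unless all tapes have the same length $\ell\ge d^*$. The corresponding automaton for $\nu$ reads all tapes at every step, for at least $d^*$ steps. Their equivalence is tested by [1]. ∎

## 7. Conclusions

In this paper, we determined what a stochastic finite state system reveals through lossy logs that share no clock. With up to three sites, or with any number of sites linked by pairwise dependence, only constant delays are hidden. Diagnosability is then independent of the loss rates and decidable in polynomial time. With four sites, heavy losses can hide more, and a critical loss rate appears.

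Two questions are not settled here. The first concerns four or more sites with a disconnected dependence graph: we do not know whether constant offsets and the mechanism of Theorem 4.4 are the only obstructions to diagnosability at every rate. The second concerns null outputs that are erased instead of reported, so that the drift of the logs depends on the execution.

## References

[1] V. Arvind, A. Chatterjee, P. Mukhopadhyay, Trading determinism for noncommutativity in Edmonds' problem, arXiv:2404.07986, 2024.

[2] F. Barsotti, Y. De Castro, T. Espinasse, P. Rochet, Estimating the transition matrix of a Markov chain observed at random times, arXiv:1405.0384, 2014.

[3] N. Berger, Y. Peres, Detecting the trail of a random walker in a random scenery, *Electron. J. Probab.* 18, 2013.

[4] J. Berstel, C. Reutenauer, *Noncommutative Rational Series with Applications*, Cambridge University Press, 2011.

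[5] N. Bertrand, S. Haddad, E. Lefaucheux, Accurate approximate diagnosability of stochastic systems, *Proc. LATA*, 2016.

[6] E. Bolthausen, A note on the diffusion of directed polymers in a random environment, *Comm. Math. Phys.* 123, 1989.

[7] D. R. Brillinger, The calculation of cumulants via conditioning, *Ann. Inst. Statist. Math.* 21, 1969.

[8] T. Chen, S. Kiefer, On the total variation distance of labelled Markov chains, *Proc. CSL-LICS*, 2014.

[9] R. Debouk, S. Lafortune, D. Teneketzis, Coordinated decentralized protocols for failure diagnosis of discrete event systems, *Discrete Event Dyn. Syst.* 10, 2000.

[10] E. De Santis, M. D. Di Benedetto, Observability and diagnosability of finite state systems: a unifying framework, arXiv:1608.03195, 2016.

[11] R. Jeong, F. Pernice, The random subsequence model and uniform codes for the deletion channel, arXiv:2604.07234, 2026.

[12] A. Krishnamurthy, A. Mazumdar, A. McGregor, S. Pal, Trace reconstruction: generalized and parameterized, arXiv:1904.09618, 2019.

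[13] F. Liu, D. Qiu, H. Xing, Z. Fan, Decentralized diagnosis of stochastic discrete event systems, *IEEE Trans. Automat. Control* 53, 2008.

[14] D. Paulin, Concentration inequalities for Markov chains by Marton couplings and spectral methods, *Electron. J. Probab.* 20, 2015.

[15] W. Qiu, R. Kumar, Decentralized failure diagnosis of discrete event systems, *IEEE Trans. Syst. Man Cybern. A* 36, 2006.

[16] M. Sampath, R. Sengupta, S. Lafortune, K. Sinnamohideen, D. Teneketzis, Diagnosability of discrete-event systems, *IEEE Trans. Automat. Control* 40, 1995.

[17] R. Sengupta, S. Tripakis, Decentralized diagnosability of regular languages is undecidable, *Proc. IEEE CDC*, 2002.

[18] D. Thorsley, D. Teneketzis, Diagnosability of stochastic discrete-event systems, *IEEE Trans. Automat. Control* 50, 2005.

[19] X. Yin, Decentralized decision-making for finite-state systems over finite alphabets is undecidable, arXiv:2606.18126, 2026.
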